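\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{Bratteli diagrams and dimension groups that admit perfect orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An order on a Bratteli diagram is \emph{perfect} when its successor map extends to a homeomorphism. We give a necessary and sufficient condition for an arbitrary diagram to have a perfect order with prescribed extremal edges and a prescribed extension. This sharpens a theorem of Bezuglyi and Yassawi. We then answer their question about dimension groups: we characterize the dimension groups of all perfectly ordered diagrams, together with their spaces of maximal paths and their index maps. Nothing is assumed about simplicity, rank, or the number of minimal components. Finally, we show that the diagrams with a perfect order form a complete analytic set, and that so do their dimension groups. Thus neither class has a Borel characterization.
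\end{abstract}
\maketitle

\section{Introduction}

An order on a Bratteli diagram $B$ is a rule for passing from an infinite path to the next one. The rule says nothing about maximal paths, and the order is called \emph{perfect} if the rule can be completed to a homeomorphism of the path space. Every minimal homeomorphism of a Cantor set arises in this way \cite{hps}, and so does every aperiodic one \cite{med}. In this article we ask which diagrams, and which dimension groups, occur in these models. After telescoping, all simple diagrams do, but many non-simple ones do not \cite{med,bky}.

Bezuglyi, Kwiatkowski and Yassawi \cite{bky} studied the question in finite rank, and Bezuglyi and Yassawi \cite{by} in infinite rank. The main result of the latter paper, \cite[Theorem 4.6]{by}, starts from a skeleton and a correspondence on a regular aperiodic diagram whose nonzero incidence entries are at least two. It says that solvability of certain balance relations is necessary for a perfect order, and is sufficient if some associated graphs are positively strongly connected. The same paper poses the problem of characterizing the dimension groups of diagrams with perfect orders. Later Bezuglyi, Niu and Sun \cite[Section 8]{bns} treated diagrams with $k<\infty$ minimal components and orders with $k$ maximal paths. They related transition graphs to an index map, and in a special case used Euler walks to build an order from that map. The graphs that we use extend theirs, and are close to the graph covers of \cite{shi}.

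Section \ref{diagrams} concerns a given diagram. Theorem \ref{skeleton_theorem} replaces the two halves of \cite[Theorem 4.6]{by} by one equivalence, which holds for every diagram and involves no auxiliary unknowns. Theorem \ref{tight_theorem} shows that, up to telescoping, the skeleton can be discarded too. For simple diagrams all that remains is the existence of certain elements of the dimension group with entries $0,\pm1$ (Corollary \ref{simple_diagrams}).

Our main result is Theorem \ref{main}, which solves the problem about dimension groups. A perfect order with set of maximal paths $Y$ defines an index map $\delta:C(Y,\Z)\to G$ into the dimension group; this map goes back to Putnam \cite{putnam}. It also attaches two prime ideals of $G$ to each point of $Y$. We determine exactly which such data occur. Besides compatibility with the ideals there is one arithmetic condition,
\[
\delta(f)\le kg\quad\Longrightarrow\quad \delta(\lfloor f/k\rfloor)\le g .
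\]
Rounding of this kind is a familiar way to see that ordered cohomology is unperforated (compare \cite{bh}). We prove a converse in the spirit of the Effros--Handelman--Shen theorem \cite{ehs}: the condition forces $\delta$ to be a limit of coboundary maps of finite graphs.

Each of these criteria asks for the existence of an infinite object. In the last section we show that this cannot be avoided, since both problems are complete analytic (Theorem \ref{complete}).

We close with a remark on conventions. We do not assume that diagrams are aperiodic or regular, or that their path spaces are Cantor sets. These three properties depend only on the tail equivalence relation (see \cite[Section 2]{bky} for regularity), and hence only on the dimension group with its order unit. So our results also hold within the class of diagrams considered in \cite{by}.

\section{Definitions and notation}

\subsection{Bratteli diagrams and orders}
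A \emph{Bratteli diagram} $B$ has vertex set $V=\bigsqcup_{n\ge0}V_n$, with each level $V_n$ finite and $V_0=\{v_0\}$, and finitely many edges from $V_n$ to $V_{n+1}$. We write $s(e)$ and $r(e)$ for the source and range of an edge. Every vertex is a source, and every vertex but $v_0$ is a range. The space of infinite paths from $v_0$ is $X_B$, and $v_n(x)$ is the vertex of level $n$ on $x\in X_B$. A \emph{telescoping} keeps a subsequence of the levels, including $V_0$, and takes the paths between them as edges.

For $v\in V_N$ and $n\le N$, the \emph{row} $\rho_n(v)\in\Z_+^{V_n}$ has as its $w$-th entry the number of paths from $w$ to $v$. If this is positive, $w$ is an \emph{ancestor} of $v$ and $v$ is a \emph{descendant} of $w$. A statement holds for \emph{far} vertices if it holds for all vertices of sufficiently large level. The diagram is \emph{simple} if, for each $n$, the rows $\rho_n(v)$ of far vertices are strictly positive.

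An \emph{order} on $B$ is a linear order on each set $r^{-1}(v)$. It orders finite paths with a common range lexicographically, the last edge being the most significant. Listing the sources of the paths from $V_n$ to $v\in V_N$ in increasing order gives a word $W(v,n)$, whose letters are counted by $\rho_n(v)$. The closed sets $X_{\max}$ and $X_{\min}$ consist of the infinite paths all of whose edges are maximal, respectively minimal. The successor map is a homeomorphism $X_B\setminus X_{\max}\to X_B\setminus X_{\min}$. The order is \emph{perfect} if this map extends to a homeomorphism $\varphi$ of $X_B$, a \emph{Vershik map}. If the extension is not unique, we fix one.

\subsection{Dimension groups and closed subdiagrams}
We refer to \cite{effros} for the following facts. The \emph{dimension group} $G=G(B)$ is the direct limit of the ordered groups $\Z^{V_n}$ under the incidence matrices. Let $[v]>0$ be the class of the basis vector at $v$; the order unit is $u=[v_0]$. An element $g$ has \emph{entries} $g(v)$ at far vertices, with $g(v)=\sum_w\rho_n(v)_w\,g(w)$ for large $n$. Two representatives of $g$ agree at far vertices, and $g\ge0$ if and only if $g(v)\ge0$ for far $v$. The group $\Inf(G)$ of \emph{infinitesimals} consists of those $g$ with $kg\le u$ for all $k\in\Z$.

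A \emph{closed subdiagram} is a set $Z\subset V$ that contains the ancestors of its vertices, and in which each vertex has a descendant at the next level. Put $Z_n=Z\cap V_n$. The map $I\mapsto\{v:[v]\notin I\}$ is an inclusion reversing bijection from order ideals to closed subdiagrams, and $G(Z)=G/I$. We say that a relation holds \emph{on $Z$} if it holds in $G/I$, that is, at the far vertices of $Z$. If $g$ has nonnegative entries at level $n$, then $g\ne0$ on $Z$ if and only if $g(w)>0$ for some $w\in Z_n$. We write $Z=Z'\sqcup Z''$ if $Z=Z'\cup Z''$ and no nonempty closed subdiagram lies in both $Z'$ and $Z''$.

The ancestors of the vertices of a path $x$ form a closed subdiagram $Z(x)$, which describes the closure of the tail class of $x$. We call these subdiagrams \emph{prime}. They are the nonempty closed subdiagrams that are not unions of two smaller ones. Finitely many vertices of a prime have a common descendant in it.

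Throughout, $Y$ is a nonempty compact metrizable zero-dimensional space. A map $\alpha$ from $Y$ to the primes is \emph{lower semicontinuous} if $\{y:v\in\alpha(y)\}$ is open for each $v$. Equivalently, $\{y:g\neq0\text{ on }\alpha(y)\}$ is open for each $g\ge0$. Thus closed subdiagrams, primes and lower semicontinuous maps depend only on $G$, and not on the diagram presenting it.

\subsection{Directed graphs}
To distinguish them from $B$, our finite directed graphs have \emph{nodes} and \emph{arcs}; loops and parallel arcs are allowed. An arc $a$ goes from $i(a)$ to $t(a)$. Connectedness ignores directions. We identify nodes and arcs with basis vectors. The \emph{boundary} of a vector $z$ indexed by the arcs is $\partial z=\sum_a z_a(t(a)-i(a))$.

A nonnegative integer vector $z$ is \emph{Eulerian from $p$ to $q$} if $\partial z=q-p$, and the node $p$ together with the arcs in the support of $z$ forms a connected graph. By Euler's theorem, this holds if and only if $z$ counts the arcs of a walk from $p$ to $q$. We also use the integral form of Gale's theorem \cite{gale}. \emph{Let $b$ be an integer vector with sum zero, indexed by the nodes. If every set $U$ of nodes is entered from outside by at least $\sum_{q\in U}b_q$ arcs, then some set of arcs has boundary $b$.}

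Our nodes will be the cells of a \emph{partition} $Q$ of $Y$, always into finitely many nonempty clopen sets. We regard $\Z^Q$ as a subgroup of $C(Y,\Z)$, and sets of cells as subsets of $Y$. If $Q'$ refines $Q$, then $\pi:Q'\to Q$ is the natural map. For a homomorphism $\delta:C(Y,\Z)\to G$ with $\delta(1)=0$ we write $\delta(U)=\delta(1_U)$. Given $Q$, we put
\begin{equation}\label{boundary}
\partial v=\sum_{q\in Q}\delta(q)(v)\,q
\end{equation}
for far $v$. This vector has sum zero. It has the form $q-p$, possibly with $p=q$, if and only if $\delta(U)(v)\in\{0,\pm1\}$ for every union $U$ of cells.

\section{Eulerian systems on Bratteli diagrams}\label{diagrams}

\begin{definition}
An \emph{Eulerian system} on $B$ over $Y$ consists of a refining sequence of partitions $Q_0=\{Y\},Q_1,\dots$ that separates points, and of graphs $\Gamma_n$ with node set $Q_n$ and arc set $V_n$. We require that, for $v\in V_{n+1}$, the row $\rho_n(v)$ be Eulerian in $\Gamma_n$ from $\pi i(v)$ to $\pi t(v)$. An order is \emph{adapted} if each such $W(v,n)$ is a walk from $\pi i(v)$ to $\pi t(v)$.
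\end{definition}

Adapted orders exist by Euler's theorem. For such an order, $W(v,n)$ is a walk from $\pi i(v)$ to $\pi t(v)$ for every $v$ of level at least $n$. In particular, Eulerian systems can be telescoped, and
\begin{equation}\label{index}
\delta(f)(v)=f(t(v))-f(i(v))\qquad(v\text{ far})
\end{equation}
defines a homomorphism $\delta:C(Y,\Z)\to G$, the \emph{index map}. Along a maximal path $x$ the cells $t(v_n(x))$ decrease to a point $t(x)$. This gives a continuous map $t:X_{\max}\to Y$, and similarly we get $i:X_{\min}\to Y$.

\begin{lemma}\label{bijective}
If $t$ and $i$ are bijections, then the adapted order is perfect, with $\varphi=i^{-1}\circ t$ on $X_{\max}$.
\end{lemma}

\begin{proof}
The map $\varphi$ so defined is a bijection. It is continuous off $X_{\max}$, and its restriction to $X_{\max}$ is continuous. Suppose that non-maximal paths $x^j$ converge to $x\in X_{\max}$ and that $\varphi(x^j)\to x'$. Then $x'$ is minimal. For fixed $n$ and large $j$, the vertices $v_n(x^j)$ and $v_n(\varphi(x^j))$ are consecutive letters of some $W(v,n)$. Hence $t(v_n(x))=i(v_n(x'))$ for all $n$, and $x'=\varphi(x)$. By compactness $\varphi$ is a homeomorphism.
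\end{proof}

\subsection{Orders with a given skeleton}
By a \emph{skeleton} we mean any choice of edges $\ol e_v,\wt e_v\in r^{-1}(v)$, $v\ne v_0$, which are distinct unless $|r^{-1}(v)|=1$. They are to be the minimal and maximal edges, so they determine $X_{\min}$ and $X_{\max}$. Put $Y=X_{\max}$ and let $\sigma:Y\to X_{\min}$ be a homeomorphism.

For a partition $Q$ of $Y$, choose locally constant maps $f^+,f^-:X_B\to Q$ such that $f^+(y)=f^-(\sigma y)$ is the cell of $y$, for all $y\in Y$. For large $n$ they are constant on cylinders of length $n$. For $v\in V_n$, let $t(v)$ be the value of $f^+$ on the maximal path from $v_0$ to $v$, and $i(v)$ the value of $f^-$ on the minimal one. This defines a graph $\Gamma_n(Q)$. The unions of the maximal, respectively minimal, cylinders of length $n$ decrease to $X_{\max}$ and $X_{\min}$. So for large $n$ the graph is independent of the choice of $f^\pm$, and is compatible with the graph of any given refinement of $Q$.

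\begin{theorem}\label{skeleton_theorem}
Let $B$ be any Bratteli diagram, with a skeleton and a homeomorphism $\sigma:X_{\max}\to X_{\min}$. The following are equivalent.
\begin{enumerate}
\item Some order with this skeleton has a Vershik map extending $\sigma$.
\item For each partition $Q$, all large $n$, and all $v\in V_{n+1}$ with $|r^{-1}(v)|\ge2$, the vector $\rho_n(v)-a-b$ is Eulerian in $\Gamma_n(Q)$ from $t(a)$ to $i(b)$, where $a=s(\ol e_v)$ and $b=s(\wt e_v)$.
\end{enumerate}
Every order as in \textup{(1)} is adapted to an Eulerian system over $X_{\max}$ with $t=\mathrm{id}$ and $i=\sigma^{-1}$.
\end{theorem}

\begin{proof}
Assume (1) and take $f^-=f^+\circ\varphi^{-1}$. If $w,w'$ are consecutive letters of $W(v,n)$, then $\varphi$ maps some point of the maximal cylinder of $w$ into the minimal cylinder of $w'$. So $t(w)=i(w')$ when $n$ is large. Thus $W(v,n)$ is a walk in $\Gamma_n(Q)$, which gives (2).

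Assume (2). Take a refining sequence of partitions that starts with $\{Y\}$ and separates points. By repeating its terms, we get a sequence $(Q_n)$ such that $\Gamma_n=\Gamma_n(Q_n)$ is defined, is compatible with $\Gamma_n(Q_{n-1})$, and satisfies the condition in (2). For $v\in V_{n+1}$ we then have $\pi i(v)=i(a)$ and $\pi t(v)=t(b)$. By Euler's theorem we can order $r^{-1}(v)$, from $\ol e_v$ to $\wt e_v$, so that $W(v,n)$ is a walk. We obtain an Eulerian system and an adapted order with $t=\mathrm{id}$ and $i=\sigma^{-1}$. Lemma \ref{bijective} gives (1).

If an order as in (1) is given, the first paragraph lets us choose $(Q_n)$ so that its own words are walks. This proves the last statement.
\end{proof}

\begin{remark}
In \cite{by} the map $\sigma$ is described by a sequence of set-valued maps; here we prescribe only $\sigma$. The boundary condition in (2) is what the balance relations of \cite{by} become when they are summed over a cell of $Q$, which eliminates their unknowns. Connectedness takes the place of positive strong connectivity.
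\end{remark}

\subsection{Dispensing with the skeleton}
Given an Eulerian system, we say that a closed subdiagram $Z$ \emph{enters} $y\in Y$ if each $Z_n$ contains an arc $v$ with $y\in t(v)$. It \emph{leaves} $y$ if the same holds with $i$ in place of $t$. The system is \emph{tight} if for each $y$ there is a smallest closed subdiagram that enters $y$, and a smallest one that leaves $y$.

\begin{theorem}\label{tight_theorem}
Some telescoping of $B$ has a perfect order with $X_{\max}$ homeomorphic to $Y$ if and only if some telescoping of $B$ has a tight Eulerian system over $Y$.

More precisely, a tight system has, after telescoping, an adapted order for which $t$ and $i$ are bijections. The smallest subdiagrams entering and leaving $y$ are then $Z(t^{-1}y)$ and $Z(i^{-1}y)$.
\end{theorem}

\begin{proof}
Consider any adapted order. The set of $v\in Z$ with $y\in t(v)$ is closed under $v\mapsto s(\wt e_v)$. By K\"onig's lemma, $Z$ enters $y$ if and only if $Z\supset Z(x)$ for some maximal path $x$ with $t(x)=y$. The same holds for minimal paths. So if $t$ and $i$ are bijections, the system is tight, with the stated smallest subdiagrams. Together with Theorem \ref{skeleton_theorem} this proves necessity.

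Now take a tight system and any adapted order. For each $y$, choose a maximal path $x_y$ with $t(x_y)=y$ in the smallest subdiagram entering $y$. Fix $n$ and put $b_y=v_n(x_y)$. Say that $b\in V_n$ \emph{suits} $v$ if $b$ is the last letter of $W(v,n)$ or occurs in it at least twice. If $b$ suits $s(\wt e_v)$, then it suits $v$.

Let $x$ be maximal with $t(x)=y$. We claim that $b_y$ suits some vertex of $x$. This is clear if $x=x_y$. Otherwise $v_N(x)\ne v_N(x_y)$ for some $N\ge n$. By tightness $Z(x)$ contains $x_y$, so both of these vertices are ancestors of some $v_{N'}(x)$, and
\[
\rho_n(v_{N'}(x))\ge\rho_n(v_N(x))+\rho_n(v_N(x_y)).
\]
Thus the multiplicity of $b_y$ has increased. Distinct maximal paths never meet again, so we can repeat the argument from level $N'$. The claim follows.

By K\"onig's lemma there is $N(y)>n$ such that $b_y$ suits each $v\in V_{N(y)}$ with $y\in t(v)$. It then suits every later vertex whose terminal cell lies in the $Q_{N(y)}$-cell of $y$. By compactness of $Y$, for large $N$ there is a map $b:Q_N\to V_n$ such that $t(b(q))\supset q$ and $b(t(v))$ suits $v$, for all $q\in Q_N$ and $v\in V_N$. There is a similar map $a:Q_N\to V_n$ for first letters.

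A walk $PbP'bP''$ that ends at $t(b)$ can be rearranged as $PbP''P'b$, which has the same first letter. Likewise, a walk $PaP'aP''$ that starts at $i(a)$ can be rearranged as $aP'PaP''$, which has the same last letter. So each $W(v,n)$, $v\in V_N$, can be rearranged into a walk that starts with $a(i(v))$ and ends with $b(t(v))$.

Start with $n=0$, repeat with $N$ in place of $n$, and so on. Telescope to these levels, and order the edges according to the rearranged walks. In this adapted order, each vertex of a maximal path $x$ is determined by the terminal cell of the next one, and hence by $t(x)$. So $t$ is injective. It is onto because $V$ enters every $y$. The same holds for $i$, and Lemma \ref{bijective} applies.
\end{proof}

\begin{corollary}\label{simple_diagrams}
Let $B$ be simple, with $X_B$ infinite. Some telescoping of $B$ has a perfect order with $X_{\max}$ homeomorphic to $Y$ if and only if there are a homomorphism $\delta:C(Y,\Z)\to G(B)$, whose kernel consists of the constants, and levels $n_1<n_2<\cdots$ with the following property: for each clopen $U$, the entries of $\delta(U)$ at level $n_k$ lie in $\{0,\pm1\}$ for all large $k$.
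\end{corollary}

\begin{proof}
Given the order, take the index map of its Eulerian system. Every node of $\Gamma_n$ is the end of an arc, and by simplicity one walk contains all the arcs. So $\Gamma_n$ is connected, and only constants lie in the kernel.

Conversely, choose refining partitions $Q_n$ that separate points. Telescope so that all incidence matrices are positive and, for $v\in V_n$, the vector \eqref{boundary} for $Q_n$ has the form $q-p$. Make $v$ an arc from $p$ to $q$, placing loops anywhere. With compatible representatives, the rows have the required boundaries. The entries of a nonzero positive element of $G(B)$ tend to infinity. So if $\emptyset\ne U\ne Y$, then $\delta(U)$ has entries of both signs. Hence $\Gamma_n$ is strongly connected, and we have an Eulerian system. It is tight, because $V$ enters and leaves every point and is the only nonempty closed subdiagram.
\end{proof}

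\section{Characterizing the dimension groups of perfectly ordered diagrams}\label{groups}

An \emph{index datum} on a dimension group $(G,u)$ consists of a space $Y$, a homomorphism $\delta:C(Y,\Z)\to G$, and lower semicontinuous maps $\alpha,\beta$ from $Y$ to the primes. For a closed subdiagram $Z$ we define the closed sets
\[
Y^+(Z)=\{y:\alpha(y)\subset Z\},\qquad Y^-(Z)=\{y:\beta(y)\subset Z\},
\]
and $Y(Z)=Y^+(Z)\cup Y^-(Z)$.

A perfectly ordered diagram has an index datum. Here $Y=X_{\max}$, $\alpha(y)=Z(y)$, $\beta(y)=Z(\varphi y)$, and $\delta$ is the index map \eqref{index} of the system in Theorem \ref{skeleton_theorem}. Equivalently, $\delta(f)$ is the class of $\tilde f-\tilde f\circ\varphi^{-1}$ for an extension $\tilde f\in C(X_B,\Z)$ of $f$, as in \cite[Theorem 4.1]{putnam} and \cite[Section 4]{bns}.

\begin{definition}
An index datum is \emph{admissible} if the following hold for all clopen $U\subset Y$ and all closed subdiagrams $Z$.
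\begin{enumerate}
\item[(D1)] $\delta(1)=0$. If $f\in C(Y,\Z)$, $g\in G$, $k\ge1$ and $\delta(f)\le kg$, then $\delta(\lfloor f/k\rfloor)\le g$.
\item[(D2)] If $Z\ne\emptyset$, then $Y^+(Z)$ and $Y^-(Z)$ are nonempty.
\item[(D3)] If $U\cap Y^+(Z)=\emptyset$, then $\delta(U)\le0$ on $Z$. If $U\cap Y^-(Z)=\emptyset$, then $\delta(U)\ge0$ on $Z$.
\item[(D4)] Let $y\in U$. If $\delta(U)\le0$ on $\alpha(y)$, then $\delta(U)=0$ on $\alpha(y)$. If $\delta(U)\ge0$ on $\beta(y)$, then $\delta(U)=0$ on $\beta(y)$.
\item[(D5)] If $\delta(U)=0$ on $Z$, then $Z=Z'\sqcup Z''$ with $Y(Z')\subset U$ and $Y(Z'')\cap U=\emptyset$. Either part may be empty.
\end{enumerate}
\end{definition}

These conditions refer only to $G$ and its quotients by order ideals.

\begin{theorem}\label{main}
Let $(G,u)$ be any dimension group with order unit. An index datum on $(G,u)$ is isomorphic to that of a perfectly ordered Bratteli diagram if and only if it is admissible. In particular, $(G,u)$ is the dimension group of a diagram having a perfect order with $X_{\max}$ homeomorphic to $Y$ if and only if it has an admissible index datum over $Y$.
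\end{theorem}

\begin{proof}[Proof of necessity]
Use the system of Theorem \ref{skeleton_theorem}. Condition (D1) follows entry by entry from \eqref{index}. By K\"onig's lemma a nonempty $Z$ contains a maximal and a minimal path, which is (D2). If $Z$ contains no maximal path belonging to $U$, the same lemma shows that no far arc of $Z$ ends in $U$. This and its mirror image give (D3).

For (D4), suppose that no far arc of $\alpha(y)$ enters $U$ from outside. For large $n$, the walks $W(v_N(y),n)$ use only arcs of $\alpha(y)$ and end in $U$, so they stay in $U$. Every arc of $\alpha(y)_n$ lies on one of them. Hence $\delta(U)=0$ on $\alpha(y)$. The argument for $\beta$ is symmetric.

In (D5), no far arc of $Z$ joins $U$ to its complement. So for large $n$, each walk $W(v,n)$ with $v\in Z$ lies on the same side as $v$. The far arcs of $Z$ inside and outside $U$, with their ancestors, form $Z'$ and $Z''$.
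\end{proof}

The proof of sufficiency has two parts. We first use (D1) to find a diagram in which each vertex has the boundary of a single arc. We then change the diagram again, so as to make the rows connected and to place the loops consistently.

\subsection{The rounding condition}

\begin{lemma}\label{rounding}
Suppose that \textup{(D1)} holds. Then it holds on every closed subdiagram, and so do the following statements.
\begin{enumerate}
\item[(a)] If $\delta(U)\le kg$ with $k\geq 1$, then $\delta(U)\le g$.
\item[(b)] If $\delta(f)\ge0$, then $\delta(\{f\ge j\})\ge0$ for all $j$.
\item[(c)] If $\delta(f)\in kG$, then $\delta(\{f\equiv j \bmod k\})=0$ for all $j$. The sets $U$ with $\delta(U)=0$ form an algebra.
\item[(d)] If the entries of $\delta(U)$ at some level are nonnegative, then they are $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta(f)\le kg$ modulo an order ideal $I$, then $\delta(f)\le k(g+h)$ for some $0\le h\in I$. So (D1) passes to $G/I$.

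For (a), apply (D1) to $1_U+k-1$. For (b), apply it to $k+j-1-f$, with $g=0$ and $k$ large; this gives $\delta(\{f<j\})\le0$.

For (c), let $\delta(f)=kg$. Each element $\delta(\lfloor (f-j)/k\rfloor)$ is at most $g$, and any $k$ consecutive ones have sum $kg$. So they all equal $g$, and we subtract two consecutive ones. Taking $f=1_U+1_{U'}$ and $k=3$ gives closure under intersections.

For (d), let $g$ be the indicator vector of the support of $\delta(U)$ at that level. By (a), $\delta(U)\le g$. Since every $[v]$ is positive and nonzero, the nonnegative vector $\delta(U)-g$ vanishes.
\end{proof}

\begin{proposition}\label{elementary}
If $\delta:C(Y,\Z)\to G$ satisfies \textup{(D1)}, then $(G,u)$ is the dimension group of a diagram in which, for each clopen $U$, the far entries of $\delta(U)$ lie in $\{0,\pm1\}$.
\end{proposition}

\begin{proof}
Let $G=G(B)$. Fix a partition $Q$ and a level $n$ at which the vectors \eqref{boundary} are defined and have sum zero. Extend $\partial$ linearly to $\Z^{V_n}$ and write $\rho=\rho_n$, so that $\partial v=\partial\rho(v)$. Call $z\in\Z_+^{V_n}$ \emph{elementary} if $\partial z=q-p$ for some $p,q\in Q$, possibly equal. Call a vertex of level at least $n$ \emph{good} if its row is a sum of elementary vectors, and \emph{bad} otherwise.

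It suffices to prove that far vertices are good. Indeed, suppose that $\rho(v)=\sum_j z_{v,j}$ for all $v\in V_N$, with nonzero elementary summands. Replace the levels between $V_n$ and $V_N$ by one level of vertices $(v,j)$, with rows $z_{v,j}$ and with one edge from $(v,j)$ to $v$. Do this successively for a refining sequence of partitions that separates points, and telescope to the new levels.

Suppose then that there are infinitely many bad vertices. A bad vertex beyond level $n$ has a bad ancestor at the preceding level, so there is a path $(v_N)_{N\ge n}$ of bad vertices. Its rows increase to some $m\in(\Z_+\cup\{\infty\})^{V_n}$. This set has no infinite descending chain, so we can choose the path with $m$ minimal. Replace $B$ by the prime subdiagram of this path. Now all entries of $m$ are positive, and all rows are at most $m$. Put $S=\{w:m_w=\infty\}$ and $F=V_n\setminus S$. We note two facts.

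(i) \emph{For each $C$, the row of a far bad vertex equals $m$ on $F$ and is at least $C$ on $S$.} Otherwise infinitely many bad vertices fail this in the same coordinate, and K\"onig's lemma gives a bad path with a smaller limit.

(ii) \emph{For large $N$, the row of each $v\in V_N\setminus\{v_N\}$ is supported in $S$.} Indeed, $\rho(v)+\rho(v_N)\le\rho(v_{N'})\le m$ for some $N'$, and $\rho(v_N)=m$ on $F$.

\smallskip
\emph{Step 1: the monoid $H=\partial(\Z_+^S)$ is a group.} If not, then for some $w_0\in S$ the vector $-\partial w_0$ lies outside the rational cone spanned by $H$. Farkas' lemma gives $f\in\Z^Q$ with $\delta(f)(w)\ge0$ for $w\in S$ and $\delta(f)(w_0)>0$. Then $\delta(f)(v_N)\to\infty$, and by (ii) $\delta(f)\ge0$. But $f$ is a constant plus a finite sum of indicators of sets $\{f\ge j\}$. So the entries of $\delta(f)$ are bounded by Lemma \ref{rounding}(b),(d), a contradiction.

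Define an equivalence relation on $Q$ by $p\sim q$ if $q-p\in H$. For each such pair choose $z_{pq}\in\Z_+^S$ with $\partial z_{pq}=q-p$. Let $\Lambda\subset H$ be the group of vectors whose sum over each class is zero.

\smallskip
\emph{Step 2: there is an elementary $z^*$ such that each far bad vertex satisfies}
\begin{equation}\label{badrow}
\rho(v)=z^*+z_v,\qquad z_v\ge\sum_{p\sim q}z_{pq},\qquad \partial z_v\in\Lambda .
\end{equation}
Let $J$ be the order ideal generated by the $[w]$, $w\in F$. If $p\not\sim q$, some homomorphism from $\Z^Q/H$ to a finite cyclic group is nonzero on $q-p$. So there are $f\in\Z^Q$ and $k$ with $f(p)\not\equiv f(q)$ and $\delta(f)(w)\equiv0 \pmod k$ for all $w\in S$. Then $\delta(f)\in kG+J$. Lemma \ref{rounding}(c), applied in $G/J$, now shows that $\delta(U)\in J$ for every union $U$ of classes. Hence $\partial v\in\Lambda$ for each far $v$ whose row is supported in $S$. If $F=\emptyset$, take $z^*=0$ and use (i).

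Suppose that $F\ne\emptyset$. By (i) and (ii), the far bad vertices are the $v_N$. Fix a large $N_0$. For a union $U$ of classes, the only possible nonzero entry of $\delta(U)$ at level $N_0$ is at $v_{N_0}$. By Lemma \ref{rounding}(d), applied to $U$ or its complement, this entry lies in $\{0,\pm1\}$. So $\partial v_{N_0}\in q_0-p_0+\Lambda$ for some $p_0,q_0$. As $\Lambda\subset H$, there is $z^*\in\rho(v_{N_0})+\Z_+^S$ with $\partial z^*=q_0-p_0$. Comparing coordinates in $F$, we see that for $N>N_0$ there is exactly one path from $v_{N_0}$ to $v_N$. Therefore $\partial v_N-\partial z^*\in\Lambda$, and (i) gives \eqref{badrow}.

\smallskip
\emph{Step 3: far vertices are good.} Fix a level $N_1$ at which \eqref{badrow} holds. Write each good row of this level as a sum of elementary vectors, and give each bad row the single elementary summand $z^*$. Regard a summand with boundary $q-p\ne0$ as an arc from $p$ to $q$. For $v\in V_{N_1}$ and $U\subset Q$, let $c_U(v)$ be the number of summands of $v$ that enter $U$. Let $g(v)$ be $1$ if $v$ is bad and $0$ otherwise. These vectors define elements $c_U,g\ge0$ of $G$.

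If $U$ is a union of classes, then $\delta(U)\le c_U$, since $\partial z_v\in\Lambda$. For any $U$ we have $\delta(U)\le k(c_U+g)$ for large $k$, and so $\delta(U)\le c_U+g$ by Lemma \ref{rounding}(a). These finitely many inequalities hold at every far vertex $v'$.

The row of $v'$ is a sum of rows of level $N_1$, of which $g(v')$ are bad. So it dominates the sum of the following family: the elementary summands of those rows, and $g(v')$ copies of each $z_{pq}$. At least $c_U(v')$ members of the family enter $U$, and at least $c_U(v')+g(v')$ do if $U$ is not a union of classes. By Gale's theorem, some subfamily has boundary $\partial v'$. What remains of $\rho(v')$ is nonnegative with boundary zero, so it is elementary too. Thus $v'$ is good. This contradicts the choice of $(v_N)$.
\end{proof}

\subsection{Connected flows}
For the rest of the proof we fix an admissible datum and a diagram $B$ as in Proposition \ref{elementary}. The closed subdiagrams form a compact subset of $\{0,1\}^V$. Let $\mathcal P$ be the closure in it of the set of primes.

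\begin{lemma}\label{linked}
Let $Z\in\mathcal P$.
\begin{enumerate}
\item[(a)] If $\delta(U)=0$ on $Z$, then $Y(Z)$ lies in $U$ or in its complement.
\item[(b)] If $Z=Z'\sqcup Z''$ with both parts nonempty, then $Y(Z')\cap Y(Z'')\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of $\delta(U)$ vanish on $Z_m$ for some $m$. Let $Z^*$ be the union of all closed subdiagrams whose $m$-th level is $Z_m$. Then $\delta(U)=0$ on $Z^*$, so $Z^*$ splits as in (D5). Every prime near $Z$ lies in $Z^*$, and hence in one of the two parts. So $Z$ lies in one of the two parts as well.

(b) Otherwise some clopen $U$ contains $Y(Z')$ and misses $Y(Z'')$. By (D3), $\delta(U)=-\delta(Y\setminus U)$ vanishes on both parts, and hence on $Z$. This contradicts (a) and (D2).
\end{proof}

\begin{lemma}\label{cut}
Let $K$ be a set of vertices of levels at least $l$ that meets every infinite path. Then there are a finite set $K_0\subset K$ and elements $0<d_v\le[v]$, $v\in K_0$, such that
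\[
[w]=\sum_{v\in K_0}\rho_n(v)_w\,d_v\qquad(w\in V_n,\ n\le l).
\]
\end{lemma}

\begin{proof}
By compactness, for some $N$ every path from $V_l$ to $V_N$ meets $K$. For $v\in K$ and $v'\in V_N$, let $d_v(v')$ count the paths from $v$ to $v'$ that do not meet $K$ after $v$. Sort the paths from $w$ to $v'$ by their last vertex in $K$, and discard those $v$ with $d_v=0$.
\end{proof}

Let $\Gamma$ be a graph whose node set is a partition $Q$, with weights $0<c_a\in G$ on its arcs. Let $\Gamma(Z)$ consist of the arcs with $c_a\ne0$ on $Z$, together with their endpoints. We call $(\Gamma,c)$ a \emph{connected flow} on $Q$ if
\begin{enumerate}
\item[(F1)] $\delta(f)=\sum_a\big(f(t(a))-f(i(a))\big)c_a$ for all $f\in\Z^Q$,
\item[(F2)] $\Gamma(Z)$ is connected for every prime $Z$, and
\item[(F3)] for each $y$, the cell of $y$ is a node of both $\Gamma(\alpha(y))$ and $\Gamma(\beta(y))$.
\end{enumerate}
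For large $n$ and $z\in\Z^{V_n}$, define a vector $\hat z$ on the arcs by $\hat z_a=\sum_w z_w\,c_a(w)$.

\begin{proposition}\label{refine}
Let $(\Gamma,c)$ be a connected flow on $Q$, and let $Q'$ refine $Q$. For every large $n$ there are a connected flow $(\Gamma',c')$ on $Q'$ and vectors $z_\gamma\in\Z_+^{V_n}$, one for each arc $\gamma$ of $\Gamma'$, such that
\begin{enumerate}
\item $[w]=\sum_\gamma (z_\gamma)_w\,c'_\gamma$ for all $w\in V_n$;
\item $\hat z_\gamma$ is nonzero, and is Eulerian in $\Gamma$ from $\pi i(\gamma)$ to $\pi t(\gamma)$;
\item if $c'_\gamma\ne0$ on $Z$, then $Z_n\supset\alpha(y)_n\cup\beta(y')_n$ for some $y\in t(\gamma)$ and $y'\in i(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\partial v$ by \eqref{boundary} for $Q'$. Take $n$ so large that, from level $n$ on, the entries of the $c_a$ are nonnegative, (F1) holds entry by entry, and each $\partial v$ has the form $q-p$. Write $\rho=\rho_n$. Then $\partial\hat z=\pi\partial z$ for all $z\in\Z^{V_n}$. Since $\Gamma(Z)$ depends only on $Z_n$, it is connected for every $Z\in\mathcal P$.

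For $p,q\in Q'$, a \emph{route} from $p$ to $q$ is a vector $z\in\Z_+^{V_n}$ such that $\partial z=q-p$ and $\hat z$ is nonzero and Eulerian from $\pi p$ to $\pi q$. The sum of a route from $p$ to $q$ and a route from $q$ to $q'$ is a route from $p$ to $q'$. Let $A^\pm=A^\pm(Z)$ be the set of cells of $Q'$ that meet $Y^\pm(Z)$, and let $A=A(Z)=A^+\cup A^-$. Call a vertex \emph{$(Z,m)$-full} if its ancestors in $V_m$ are exactly the vertices of $Z_m$.

\smallskip
\emph{Step 1. Let $Z\in\mathcal P$ and let $m\geq n$ be large. The row of each $(Z,m)$-full vertex $v$ is a route from some $p\in A^-$ to some $q\in A^+$, with $A\setminus\{p,q\}\subset A^+\cap A^-$.}

Take $m$ so large that the inequalities (D3) for the cells of $Q'$ hold at all vertices of $Z_m$. If $\partial v=q-p\ne0$, they give $q\in A^+$ and $p\in A^-$. Suppose that $q'\in A^+\setminus A^-$. Then $\delta(q')$ is nonnegative on $Z_m$, and it is not zero there by Lemma \ref{linked}(a) and (D2). So $\delta(q')(v)>0$, which means that $\partial v\ne0$ and $q'=q$. In the same way, a cell in $A^-\setminus A^+$ must be $p$. In particular, if $\partial v=0$ then $A^+=A^-$, and we take any $p=q\in A$. Finally, the support of $\widehat{\rho(v)}$ is $\Gamma(Z)$. This is connected, and it contains $\pi p$ by (F3).

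\smallskip
\emph{Step 2. For $Z\in\mathcal P$ and large $m$, the row of each $(Z,m)$-full vertex $v$ is the sum of a chain of routes $q_0\to q_1\to\dots\to q_k$ with $\{q_0,\dots,q_k\}=A$, each route starting in $A^-$ and ending in $A^+$.}

The far vertices of a path $x$ are $(Z(x),m)$-full. So by Step 1, the vertices whose rows are routes meet every path. Lemma \ref{cut} gives finitely many routes $z_j$, whose endpoints we fix, and elements $d_j>0$ with $[w]=\sum_j(z_j)_w d_j$ for $w\in V_n$. Take $m$ so large that, from level $m$ on, the entries of the $d_j$ are nonnegative and $\rho(v)=\sum_j d_j(v)z_j$.

Let $v$ be $(Z,m)$-full, with $p,q$ as in Step 1. If $|A|=1$ there is nothing more to prove. Otherwise, form the graph on $Q'$ whose arcs are $d_j(v)$ copies of each route $z_j$. Its boundary is $q-p$. Note that $d_j(v)>0$ exactly when $d_j\ne0$ on $Z$. So if $U$ is the node set of a component, then $\delta(U)=0$ on $Z$. By Lemma \ref{linked}(a), $A$ lies in a single component. This component is traversed by an Euler walk from $p$ to $q$. Cut the walk at one visit to each node of $A\setminus\{p,q\}$, and add up the routes in each segment. We get a chain with the required endpoints.

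Every other component that has an arc has boundary zero. So its routes add up to a vector $z$ such that $\partial z=0$ and $\hat z$ counts a closed walk in $\Gamma$. These closed walks and the walks of the chain together cover the connected graph $\Gamma(Z)$. So as long as some of these vectors $z$ remain, one of them shares a node of $\Gamma$ with a route of the chain. Adding it to that route gives a route with the same endpoints. In this way they are all absorbed.

\smallskip
\emph{Step 3: labels.} For $Z\in\mathcal P$ fix $m=m(Z)$ as in Step 2. By compactness and lower semicontinuity, we may also require that neither $\alpha(y)_m$ nor $\beta(y)_m$ lies in $Z_m$ when $y$ belongs to a cell outside $A(Z)$. By compactness of $\mathcal P$ there are $Z^1,\dots,Z^h\in\mathcal P$, with levels $m_j=m(Z^j)$, such that each $Z\in\mathcal P$ has $Z_{m_j}=Z^j_{m_j}$ for some $j$. Put $M=\max_j m_j$.

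For each $y$, choose a vertex of $\alpha(y)$ that descends from all of $\alpha(y)_M$. It lies in $\alpha(y')$ for all $y'$ near $y$. Do the same for $\beta$. By compactness we get, for each $q\in Q'$, a finite set $L_q$ of vertices such that
\begin{itemize}
\item $\alpha(y)$ and $\beta(y)$ both meet $L_q$ for every $y\in q$, and
\item a closed subdiagram that meets $L_q$ contains $\alpha(y)_M$ or $\beta(y)_M$ for some $y\in q$.
\end{itemize}
Say that $v$ has the \emph{label} $q$ if it has an ancestor in $L_q$. By the second property,
\begin{equation}\label{labels}
\text{if $Z_{m_j}=Z^j_{m_j}$, then all labels of vertices of $Z$ belong to $A(Z^j)$.}
\end{equation}
By (D2), every path has a labelled vertex. So there is a level $N$, beyond $M$ and all the sets $L_q$, at which every vertex has a label.

For $Z\in\mathcal P$, join two vertices of $Z_N$ if they share a label or have a common descendant in $Z$. The resulting graph is connected. For suppose that $Z_N$ is divided into two nonempty sets with no joins between them. Their descendants in $Z$ generate a splitting $Z=Z'\sqcup Z''$. By Lemma \ref{linked}(b) there is $y\in Y(Z')\cap Y(Z'')$. The cell of $y$ is then a label on both sides, a contradiction. Finitely many descendants witness this connectedness, and they serve for all nearby $Z$ too. By compactness there is one level $l\ge N$ such that, for every $Z\in\mathcal P$, the graph stays connected when only common descendants in $Z_l$ are used.

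\smallskip
\emph{Step 4: the new flow.} Let $K$ be the set of vertices $v$ of level at least $l$ such that, for some $j$, $v$ is $(Z^j,m_j)$-full and all its labels belong to $A(Z^j)$. By \eqref{labels}, $K$ meets every path. Take $K_0$ and $d_v$ from Lemma \ref{cut}. For each $v\in K_0$ fix such a $j$, and write $\rho(v)$ as a chain by Step 2. This chain passes through all labels of $v$. Let $\Gamma'$ have one arc $\gamma$ for each route $z_\gamma$ in the chain of each $v\in K_0$, with weight $c'_\gamma=d_v$.

Statements (1) and (2) hold by construction, and (F1) follows from (1). If $d_v\ne0$ on $Z$, then $v\in Z$, so $Z_n\supset Z^j_n$. This gives (3), because $t(\gamma)\in A^+(Z^j)$ and $i(\gamma)\in A^-(Z^j)$.

Let $Z$ be prime. Then $\Gamma'(Z)$ is the union of the chains of those $v$ with $d_v\ne0$ on $Z$. By Lemma \ref{cut}, each vertex of $Z_l$ is an ancestor of such a $v$, so all its labels lie on one chain of $\Gamma'(Z)$. By the choice of $l$, all labels occurring in $Z_N$ lie in one component of $\Gamma'(Z)$. Every chain of $\Gamma'(Z)$ contains one of these labels, since its vertex $v$ lies in $Z$. This proves (F2). It also proves (F3), since the cell of $y$ occurs as a label in $\alpha(y)_N$ and in $\beta(y)_N$.
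\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Choose refining partitions $Q_0=\{Y\},Q_1,\dots$ that separate points. A single loop of weight $u$ is a connected flow $\Gamma_0$ on $Q_0$. Apply Proposition \ref{refine} repeatedly, at levels $n_0<n_1<\cdots$, to get connected flows $\Gamma_k$ on $Q_k$. Let $V'_k$ be the arc set of $\Gamma_k$. The entries of the weights and the vectors $z_\gamma$ define positive maps
\[
\Z^{V'_k}\longrightarrow\Z^{V_{n_k}}\longrightarrow\Z^{V'_{k+1}}\longrightarrow\Z^{V_{n_{k+1}}}.
\]
By (1), we can take $n_{k+1}$ so large that the last two maps compose to the connecting map of $B$.

Let $B'$ have levels $V'_k$ and rows $\hat z_\gamma$. No row is zero, by (2), and no column is zero, because the weights are nonzero. The maps above identify $G(B')$ with $(G,u)$, sending $[a]$ to $c_a$. A closed subdiagram $Z$ corresponds to the one whose $k$-th level is the arc set of $\Gamma_k(Z)$. By (2) the graphs $\Gamma_k$ form an Eulerian system on $B'$, and by (F1) its index map is $\delta$.

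We claim that $\alpha(y)$ is the smallest closed subdiagram entering $y$. Let $q_k\in Q_k$ be the cell of $y$. By (F3), some arc of $\Gamma_k(\alpha(y))$ is incident with $q_k$. If no such arc ended at $q_k$, then $\delta(q_k)$ would be negative and nonzero on $\alpha(y)$, contrary to (D4). So $\alpha(y)$ enters $y$. Conversely, let $Z$ enter $y$ and let $w\in\alpha(y)$. For large $k$ we have $w\in\alpha(y')$ for all $y'\in q_k$, and then (3) gives $w\in Z$.

Similarly, $\beta(y)$ is the smallest closed subdiagram leaving $y$. So the system is tight, and Theorem \ref{tight_theorem} gives a perfect order on a telescoping of $B'$ with the prescribed datum.
\end{proof}

We illustrate the theorem in the simple case, where it turns the necessary conditions of \cite[Section 5]{by} into an equivalence. The necessity below also follows from Putnam's exact sequence \cite{putnam}, and the sufficiency should be compared with the realization of extensions of dimension groups in \cite{gps}. A subgroup $H\subset G$ is \emph{pure} if $G/H$ is torsion free.

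\begin{corollary}\label{simple_groups}
A simple dimension group $G\not\cong\Z$ is the dimension group of a diagram having a perfect order with $X_{\max}$ homeomorphic to $Y$ if and only if $\Inf(G)$ contains a pure free abelian subgroup of rank $|Y|-1$. For infinite $Y$, this means countably infinite rank.
\end{corollary}

\begin{proof}
The group $C(Y,\Z)/\Z$ is free of the stated rank, and $V$ is the only nonempty closed subdiagram. An index map has bounded entries, so its values are infinitesimal. If $\delta(f)\in kG$, then $f$ is constant modulo $k$, by Lemma \ref{rounding}(c), (D5) and (D2). So $\delta$ embeds $C(Y,\Z)/\Z$ as a pure subgroup.

Conversely, let $\delta$ be such an embedding into $\Inf(G)$. Every nonzero positive element of $G$ is an order unit, so (D2)--(D5) are immediate. Suppose that $\delta(f)\le kg$. If equality holds, then $f=kf'+\text{const}$ with $\delta(f')=g$, so $\delta(\lfloor f/k\rfloor)=g$. If not, then $k(g-\delta(\lfloor f/k\rfloor))$ is an order unit plus an infinitesimal, and so is positive. This proves (D1).
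\end{proof}

\begin{example}
The change of diagram in Theorem \ref{main} is unavoidable. Let $B$ be stationary, with incidence matrix $\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$. The eigenvalues are $4$ and $1$, and $\Inf(G)$ is generated by the fixed vector $(2,-1)^T$. By Corollary \ref{simple_groups}, some diagram with this dimension group has a perfect order with two maximal paths. By Corollary \ref{simple_diagrams}, no telescoping of $B$ has one.
\end{example}

\section{The complexity of admitting a perfect order}

We code a diagram by its sequence of incidence matrices, so that diagrams form a Polish space. An analytic set is \emph{complete} if every analytic subset of a zero-dimensional Polish space is a continuous preimage of it. Such a set is not Borel. The standard example is the set of trees on $\N=\{1,2,\dots\}$ that have an infinite branch \cite[Theorem 27.1]{kechris}.

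\begin{theorem}\label{complete}
The following sets are complete analytic:
\begin{enumerate}
\item the diagrams that have a perfect order;
\item the diagrams some telescoping of which has a perfect order;
\item the diagrams whose dimension group is that of a perfectly ordered diagram.
\end{enumerate}
This remains true among diagrams whose nonzero incidence entries are all at least two. Such diagrams are aperiodic and regular, and have Cantor path spaces.
\end{theorem}

\begin{proof}
The sets are analytic, since orders, telescopings, automorphisms of the algebra of clopen sets, and isomorphisms of countable groups can be coded by sequences of integers subject to Borel conditions. Each set is contained in the next. So it suffices to construct a continuous map $T\mapsto B_T$ on trees such that $B_T$ lies in (1) if $T$ has an infinite branch, and outside (3) if it does not.

\smallskip
\emph{The diagram.} Let $T^n$ be the set of nonempty sequences in $T$ whose length and entries are at most $n$. For $n\ge1$, the level $V_n$ consists of vertices $\ell_1,\dots,\ell_{n+1},\ell_\infty$, a vertex $o$, and the \emph{blocks}
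\[
D_{k,j}=\{(\tau,j):\tau\in T^n,\ |\tau|=k\}\cup\{(*_k,j)\},\qquad 1\le k\le n,\quad j\in\{k+1,\infty\}.
\]
Each vertex of $V_1$ receives two edges from $v_0$. The rows of the vertices of $V_{n+1}$, written as sums of vertices of $V_n$, are
\begin{align*}
\rho_n(\ell_k)&=2\ell_k,\\
\rho_n(v)&=v+2\textstyle\sum_{w\in D_{k,j}}w+2\ell_k+2\ell_j\qquad(v\in D_{k,j}),\\
\rho_n(o)&=K_n\,o+R_n,\qquad R_n=\lambda_n+3\textstyle\sum_{w\in V_n\setminus\{o\}}w .
\end{align*}
On the right, $\ell_{n+2}$ is read as $\ell_\infty$, and block vertices absent from $V_n$ are omitted. To define $\lambda_n$, fix a list $(\tau_n)$ in which each nonempty finite sequence occurs infinitely often. If $\tau=\tau_n$ lies in $T^n$ and has length $k$, put
\[
\lambda_n=(\tau,k+1)-(\tau,\infty)+\sum_{\tau'}(\tau',\infty),
\]
where $\tau'$ runs over the children of $\tau$ in $T^n$. Otherwise put $\lambda_n=0$. Finally, put $K_n=2^n\sum_w(R_n)_w\,u(w)$, where $u(w)$ is the number of paths from $v_0$ to $w$. All nonzero entries are at least two, and $B_T$ depends continuously on $T$.

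\smallskip
\emph{A branch gives a perfect order.} Let $\xi$ be an infinite branch, with initial segments $\xi_k$. Let $\kappa(n)$ be the largest $k$ with $\xi_k\in T^n$, or $0$ if there is none. Take $Y=\N\cup\{\infty\}$, and let $Q_n$ consist of $\{1\},\dots,\{\kappa(n)\}$ and the remainder. Give each vertex an initial and a terminal point of $Y$:
\[
\ell_k:k\to k,\qquad o:\infty\to\infty,\qquad (*_k,j):k\to j,\qquad (\xi_k,j):j\to k,
\]
and $k\to k$ for the other vertices of $D_{k,j}$. Passing to cells defines $\Gamma_n$.

If $\xi_k\notin T^n$, then $k$, $k+1$ and $\infty$ lie in one cell of $Q_n$. It follows that the sum of each block has boundary zero in $\Gamma_n$. It also follows that both endpoints of a vertex that is new at level $n+1$ lie in one cell of $Q_n$. Next, $\partial\lambda_n=0$. Indeed, its terms are loops unless $\tau_n=\xi_k\in T^n$ for some $k$. In that case the first two terms have the boundary of an arc from $k+1$ to $\infty$. This is either a loop or is cancelled by $(\xi_{k+1},\infty)$. Hence all rows have the required boundaries. The arcs $(*_k,j)$ make them connected, so we have an Eulerian system.

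The row of a vertex with endpoints $p\to q$ contains each of the loops $\ell_p$ and $\ell_q$ at least twice. So its walk can be chosen to start with $\ell_p$ and end with $\ell_q$. Extremal paths then pass only through the vertices $\ell_k$. For each $k\in Y$, exactly one maximal and one minimal path eventually follow $\ell_k$. By Lemma \ref{bijective} the order is perfect.

\smallskip
\emph{An admissible datum gives a branch.} Suppose that $B_T$ lies in (3), so that $G(B_T)$ has an admissible datum. We first show that $Y^+(Z)=Y^-(Z)$ for every $Z$. If $y\in Y^+(Z)\setminus Y^-(Z)$, choose a clopen $U\ni y$ that misses $Y^-(\alpha(y))$. On the prime $\alpha(y)$, the element $\delta(U)$ is positive by (D3), and nonzero by (D5) and (D2). Its entries there are unbounded, because nonzero incidence entries are at least two. This contradicts Lemma \ref{rounding}(d). The other inclusion is symmetric.

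Next let $g=\delta(U)$, with entries defined from level $n_0$ on. The element $e_n=\sum_{v\in V_n}[v]$ is an order unit with $2^ne_n\le u$, and $\pm g\le e_n$ by Lemma \ref{rounding}(a). So
\begin{equation}\label{small}
\max_{v\in V_n}|g(v)|/u(v)\longrightarrow0 .
\end{equation}
The ratio $g(\ell_k)/u(\ell_k)$ does not depend on the level, so $g(\ell_k)=0$. Consider a block, with $b_n\geq 1$ vertices at level $n$. The sums $S_n$ and $H_n$ of the entries of $g$ and $u$ over it satisfy
\[
S_{n+1}=(1+2b_{n+1})S_n,\qquad H_{n+1}=(1+2b_{n+1})H_n+2^{n+2}b_{n+1}.
\]
Thus $H_{n+1}\ge3H_n$, and $H_{n+1}\le(1+2b_{n+1})H_n(1+\varepsilon_n)$ with $\varepsilon_n=2^{n+1}/H_n$ summable. So \eqref{small} forces $S_n=0$. Consequently the entry of $g$ at a block vertex is independent of the level, and is zero unless that vertex is present at level $n_0$.

The entries $x_n$ of $g$ at $o$ now satisfy $x_{n+1}=K_nx_n+g(\lambda_n)$, where $g$ is extended linearly and $g(\lambda_n)$ is bounded. If $x_n\ne0$ for some sufficiently large $n$, then from that level on $|x_{n+1}|\ge K_n(1-C2^{-n})|x_n|$, for a constant $C$. The entry of $u$ at $o$ is multiplied at each step by at most $K_n(1+2^{-n})$, so this contradicts \eqref{small}. Hence $x_n=0$ and $g(\lambda_n)=0$ for all large $n$. Therefore, for every $\tau\in T$ of length $k\ge1$,
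\begin{equation}\label{relation}
g(\tau,k+1)=g(\tau,\infty)-\sum_{\tau'\text{ a child of }\tau}g(\tau',\infty),
\end{equation}
where only finitely many terms are nonzero.

Let $M_k$ and $Z_{k,j}$ be the primes formed by the ancestors of the vertices $\ell_k$ and of the blocks $D_{k,j}$, respectively. The far levels of $Z_{k,j}$ consist of $D_{k,j}$, $\ell_k$ and $\ell_j$. For $k\in\N$, let $C_k$ be the closed subdiagram obtained by deleting $o$, $\ell_k$, and the blocks that have $k$ as one of their two indices. Since $Y^+=Y^-$,
\[
Y(M_k)\cap Y(C_k)=\emptyset,\qquad Y(Z_{k,k+1})\cap Y(C_{k+1})=Y(M_k).
\]
We choose clopen sets $U_k$ that contain $Y(M_k)$ and miss $Y(C_k)$. Take any such $U_1$. Given $U_k$, the closed set $Y(Z_{k,k+1})\setminus U_k$ contains $Y(M_{k+1})$ and misses $Y(C_{k+1})\cup U_k$. Let $U_{k+1}$ be a clopen neighbourhood of it that still misses $Y(C_{k+1})\cup U_k$.

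Put $g_k=\delta(U_k)$, and $a_\tau=g_{|\tau|}(\tau,\infty)$ for nonempty $\tau\in T$. By (D3), $g_k=0$ on $C_k$ and $g_k+g_{k+1}=0$ on $Z_{k,k+1}$. Adding the relations \eqref{relation} for $g_k$ and $g_{k+1}$, where $k=|\tau|$, we get
\[
a_\tau=\sum_{\tau'\text{ a child of }\tau}a_{\tau'} .
\]
The set $Y(Z_{1,\infty})$ meets both $U_1$ and its complement, so $g_1\ne0$ on $Z_{1,\infty}$ by (D5). As the entries of $g_1$ on $D_{1,\infty}$ have sum zero, $a_\tau\ne0$ for some $\tau\in T$ of length one. Every $\tau$ with $a_\tau\ne0$ has a child with the same property. So $T$ has an infinite branch.
\end{proof}

\begin{thebibliography}{BKY14}

\bibitem[BKY14]{bky} S. Bezuglyi, J. Kwiatkowski and R. Yassawi, \emph{Perfect orderings on finite rank Bratteli diagrams}, Canad. J. Math. 66 (2014), 57--101.

\bibitem[BNS21]{bns} S. Bezuglyi, Z. Niu and W. Sun, \emph{C*-algebras of a Cantor system with finitely many minimal subsets: structures, K-theories, and the index map}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1903.12276.

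\bibitem[BY17]{by} S. Bezuglyi and R. Yassawi, \emph{Orders that yield homeomorphisms on Bratteli diagrams}, Dyn. Syst. 32 (2017); arXiv:1306.1788.

\bibitem[BH96]{bh} M. Boyle and D. Handelman, \emph{Orbit equivalence, flow equivalence and ordered cohomology}, Israel J. Math. 95 (1996), 169--210.

\bibitem[Eff81]{effros} E. G. Effros, \emph{Dimensions and $C^*$-algebras}, CBMS Regional Conference Series in Mathematics 46, Amer. Math. Soc., 1981.

\bibitem[EHS80]{ehs} E. G. Effros, D. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem[Gal57]{gale} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem[GPS95]{gps} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995), 51--111.

\bibitem[HPS92]{hps} R. H. Herman, I. F. Putnam and C. F. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992), 827--864.

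\bibitem[Kec95]{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Med06]{med} K. Medynets, \emph{Cantor aperiodic systems and Bratteli diagrams}, C. R. Math. Acad. Sci. Paris 342 (2006), 43--46.

\bibitem[Put89]{putnam} I. F. Putnam, \emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. 136 (1989), 329--353.

\bibitem[Shi20]{shi} T. Shimomura, \emph{Bratteli--Vershik models and graph covering models}, Adv. Math. 367 (2020), 107127.

\end{thebibliography}

\end{document}
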